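\documentclass[10pt,a4paper]{article}
\usepackage{geometry}
\usepackage[OT2,T1]{fontenc}
\usepackage{lmodern,amsmath,amssymb,amsthm,enumerate}
\DeclareSymbolFont{cyr}{OT2}{wncyr}{m}{n}
\DeclareMathSymbol{\sha}{\mathalpha}{cyr}{"58}
\newtheorem{theo}{Theorem}[section]
\newtheorem{prop}[theo]{Proposition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{known}{Theorem}
\newtheorem{itheo}{Theorem}
\renewcommand{\theitheo}{\Alph{itheo}}
\theoremstyle{definition}
\newtheorem{defi}[theo]{Definition}
\newcommand{\F}{\mathbb F}
\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\OO}{\mathcal O}
\newcommand{\LL}{\mathcal L}
\newcommand{\MM}{\mathcal M}
\newcommand{\GG}{\mathcal G}
\newcommand{\CC}{\mathcal C}
\newcommand{\cond}{\mathcal N}
\newcommand{\HH}{\mathrm H}
\newcommand{\gm}{\mathfrak m}
\newcommand{\gM}{\mathfrak M}
\newcommand{\tors}{_{\mathrm{tors}}}
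\DeclareMathOperator{\Reg}{Reg}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\Nm}{Nm}
\DeclareMathOperator{\Fr}{Fr}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rad}{rad}
\renewcommand{\epsilon}{\varepsilon}

\title{Elliptic curves with Tate--Shafarevich groups\\ of maximal size over $\F_q(t)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\paragraph{Abstract --}
Consider elliptic curves over $\F_q(t)$ with separable $j$-invariant and finite Tate--Shafarevich group. The order of that group is $O(N^{1/2+\epsilon})$, where $N$ is the conductor. We show that, in every characteristic $p$, the exponent $1/2$ is attained by pairwise non-isogenous curves whose Tate--Shafarevich groups have order prime to $p$. Griffon and de Wit had reached the exponent $1/4$ under this constraint, for odd $p$. For odd $q$, and with no constraint on the $p$-part, we then prove that the largest order occurring in conductor at most $X$ is
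\[X^{1/2}\cdot\exp\Big(\big(\tfrac{\log 2}{2}+o(1)\big)\frac{\log X}{\log\log X}\Big).\]

\noindent{\it 2020 Math.\ Subj.\ Classification:} 11G05, 11G40, 14G10, 14J27.

\section*{Introduction}

\subsection{How large can a Tate--Shafarevich group be?}
Let $q$ be a power of an arbitrary prime $p$, and let $K=\F_q(t)$. If $E/K$ is an elliptic curve with minimal discriminant divisor $\Delta_{\min}(E)$ and conductor divisor $\cond(E)$, we put
\[H(E)=q^{\deg\Delta_{\min}(E)/12},\qquad N(E)=q^{\deg\cond(E)}.\]
We call $j(E)$ \emph{separable} if it is not a $p$-th power in $K$. This forces $E$ to be non-isotrivial.

\begin{known}[Goldfeld--Szpiro \cite{GS}]
If $j(E)$ is separable and $\sha(E)$ is finite, then $|\sha(E)|\ll_{q,\epsilon}H(E)^{1+\epsilon}$ and $|\sha(E)|\ll_{q,\epsilon}N(E)^{1/2+\epsilon}$ for every $\epsilon>0$.
\end{known}

Over $\Q$, de Weger \cite{dW} conjectured that neither exponent can be lowered. Griffon and de Wit carried the conjecture over to $K$ and proved the following.

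\begin{known}[Griffon--de Wit \cite{GdW}]\label{known.GdW}
Let $q$ be odd and $\gamma\in\F_q^\times$. The curves $y^2=x^3+(t^{q^a}-t)x^2+\gamma x$, for $a\ge1$, are pairwise neither $K$-isogenous nor $\overline K$-isomorphic. Their Tate--Shafarevich groups are finite of order prime to $p$, and $|\sha|=H^{1+o(1)}=N^{1/4+o(1)}$ as $a\to\infty$.
\end{known}

The condition at $p$ is the delicate one. For odd $q$, the exponent $1/2$ alone can be read off from work on the Legendre curves $y^2=x(x+1)(x+t^d)$: apply Griffon's Brauer--Siegel theorem \cite{GriLeg} to those $d$ for which the formula of Concei\c c\~ao, Hall and Ulmer \cite{CHU} gives rank $0$. But the lower bound in \cite{GriLeg} comes from divisibility by a large power of $p$ (see also \cite{UlmBS}), so it says nothing about the prime-to-$p$ part. Other constructions with a large prime-to-$p$ part, due to Griffon--Ulmer \cite{GU} and Biswas--Creutz \cite{BC}, use isotrivial curves.

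\subsection{Main results}
We first replace $1/4$ by the optimal exponent $1/2$ in Theorem \ref{known.GdW}, and allow $p=2$. In section \ref{sec.curves} we write down curves $E_{n,a}/K$, indexed by all sufficiently large primes $n$ and all integers $a\geq1$. When $p\equiv1\bmod 3$, for instance,
\[E_{n,a}:\qquad y^2+3xy+\phi_n(t^{q^a}-t)\,y=x^3,\]
where $\phi_n$ is a Latt\`es map of degree $n^2$.

Let $S_q(X)$ be the maximum of $|\sha(E)|$ over all $E/K$ with separable $j$-invariant, finite $\sha(E)$ and $N(E)\le X$. Let $S'_q(X)$ be the same maximum, restricted to curves with $p\nmid|\sha(E)|$.

\begin{itheo}\label{A}
Let $q$ be any prime power. For every sufficiently large prime $n$ there is a number $\theta_n\geq\frac12-\frac1{2n}$ such that:
\begin{enumerate}[(1)]
\item The curves $E_{n,a}$, $a\geq1$, have separable $j$-invariants and are pairwise non-isogenous over $\overline K$.
\item The groups $E_{n,a}(K)$ and $\sha(E_{n,a})$ are finite.
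\item As $a\to\infty$, one has $|\sha(E_{n,a})|=H(E_{n,a})^{1+o(1)}=N(E_{n,a})^{\theta_n+o(1)}$.
\item The order of $\sha(E_{n,a})$ is prime to $p$.
\end{enumerate}
Consequently there is an infinite sequence of curves over $K$ with properties (1), (2), (4) and
\[|\sha(E)|=H(E)^{1+o(1)}=N(E)^{1/2+o(1)}.\]
Moreover $S'_q(X)=X^{1/2+o(1)}$ as $X\to\infty$.
\end{itheo}

Our second result identifies the factor that should replace $N^\epsilon$ in the Goldfeld--Szpiro bound.

\begin{itheo}\label{B}
Let $q$ be odd. For every $\epsilon>0$, as $X\to\infty$,
\[\log S_q(X)=\frac12\log X+\frac{\log2}{2}\cdot\frac{\log X}{\log\log X}+O_{q,\epsilon}\left(\frac{\log X}{(\log\log X)^{2-\epsilon}}\right).\]
The upper bound holds for every $q$, and with $\epsilon=0$.
\end{itheo}

No restriction is placed on the rank. In particular, for odd $q$, no bound of the form $|\sha|\ll N^{1/2}(\log N)^{C}$ holds. Theorem \ref{B} may be compared with Ulmer's theorem \cite{Ulm02} that Brumer's bound for the rank is asymptotically sharp.

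We do not know whether the lower bound in Theorem \ref{B} holds for even $q$, or for $S'_q(X)$. The $o(1)$ in Theorem \ref{A}(3) is not claimed to be uniform in $n$.

\subsection{Organisation of the paper}
Section \ref{sec.inv} collects standard facts. To reach the exponent $1/2$, Szpiro's inequality must be nearly an equality. In section \ref{sec.curves} we construct, in every characteristic, curves of arbitrarily large height for which it is an equality and whose elliptic surface is ordinary. Ordinarity comes from the semistability of a vector bundle on an elliptic curve, in the spirit of Raynaud's theta divisor \cite{Ray}. The curves $E_{n,a}$ are Artin--Schreier pull-backs of these.

In section \ref{sec.p} we show that triviality of $\sha[p]$ survives the pull-back, by a control argument modelled on Mazur's \cite{Maz}. In section \ref{sec.central} we estimate the central value by combining equidistribution with Liouville's inequality. This idea is taken from \cite{GriAS,GdW}; we apply it to a Fourier transform of arbitrary rank in place of Kloosterman sums.

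Section \ref{sec.upper} proves the upper bound of Theorem \ref{B}. In rank $0$ this is the bound of Chandee and Soundararajan \cite{CS} for central values, which rests on \cite{CV} and is known in other function field settings \cite{Flo}. In positive rank, the leading Taylor coefficient can be larger, and we compensate with a lower bound for the regulator. Section \ref{sec.lower} exhibits curves attaining the bound, using pure Jacobi sums of a kind studied in \cite{CHU}. The proofs are assembled in section \ref{sec.proofs}.

\numberwithin{equation}{section}

\section{Invariants of elliptic curves over $\F_q(t)$}\label{sec.inv}

A general reference for this section is \cite{UlmPC}. Let $E/K$ be non-isotrivial.

\subsection{Height and conductor}
Write $\Delta_{\min}(E)=\sum_v\delta_v\cdot v$, and put
\[\chi=\chi(E)=\tfrac1{12}\deg\Delta_{\min}(E),\qquad b=b(E)=\deg\cond(E)-4.\]
Then $\chi$ is a positive integer and $b<12\chi$. Let $c_v=[E(K_v):E_0(K_v)]$ be the local Tamagawa numbers and $c(E)=\prod_vc_v$. One has $c_v\le\max(4,\delta_v)\le12\chi$. The order of $E(K)\tors$ is bounded independently of $E$.

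If $j(E)$ is separable, then $E(K)$ has no point of order $p$, and Szpiro's inequality, valid in all characteristics by \cite{PS}, reads
\begin{equation}\label{szpiro}
2\chi\le b+2.
\end{equation}
In particular only finitely many such curves have bounded conductor.

\subsection{The $L$-function and the BSD formula}
One has $L(E,T)=\prod_{j=1}^b(1-qe^{i\vartheta_j}T)\in\Z[T]$ with real $\vartheta_j$. The inverse roots are permuted by $\alpha\mapsto q^2/\alpha$. Moreover
\begin{equation}\label{logL}
\log L(E,T)=\sum_{k\ge1}\frac{T^k}{k}\sum_{\tau\in\PP^1(\F_{q^k})}a_{\tau,k},
\end{equation}
where $q^k+1-a_{\tau,k}$ is the number of $\F_{q^k}$-points on the reduction at $\tau$ of a minimal Weierstrass model. Let $r$ be the order of $L(E,T)$ at $T=q^{-1}$, and let $L^*(E)$ be the value of $(1-qT)^{-r}L(E,T)$ there.

\begin{theo}[Tate, Milne, Kato--Trihan; see \cite{KT,UlmPC}]\label{BSD}
The rank of $E(K)$ is at most $r$. The following are equivalent: the rank equals $r$; $\sha(E)$ is finite; $\sha(E)[\ell^\infty]$ is finite for one prime $\ell$, possibly $\ell=p$. When they hold,
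\begin{equation}\label{eq.BSD}
|\sha(E)|=q^{\chi-1}\,L^*(E)\cdot\frac{|E(K)\tors|^2}{c(E)\Reg(E)}.
\end{equation}
\end{theo}

Here $\Reg(E)$ is computed with the $\Q$-valued canonical height, normalised by $\|P\|^2=\deg x(P)+O(1)$.

\subsection{Frobenius on coherent cohomology}\label{ss.frob}
Let $f:\mathcal E\to\PP^1$ be the minimal regular model of $E$. Fix a Weierstrass equation with discriminant $\Delta$ and Hasse invariant $A$, and define a divisor $D$ of degree $\chi$ by $12D=\Delta_{\min}(E)-\operatorname{div}\Delta$. The invariant differential identifies $R^1f_*\OO_{\mathcal E}$ with $\OO(-D)$, and the absolute Frobenius becomes $g\mapsto Ag^p$. Thus $\HH^1(\mathcal E,\OO)=0$, and Frobenius acts through this map on
\[\HH^2(\mathcal E,\OO)=\HH^1(\PP^1,\OO(-D)),\]
a space of dimension $\chi-1$. If the equation is minimal at all finite places, then $D=\chi\cdot\infty$. In that case the monomials $t^{-i}$ with $1\le i\le\chi-1$ form a \v Cech basis, and all other monomials represent $0$.

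\section{The elliptic curves $E_{n,a}$}\label{sec.curves}

\subsection{Seeds}

\begin{defi}
An elliptic curve $E$ over $\F_q(s)$ is a \emph{seed} if:
\begin{enumerate}[(S1)]
\item $j(E)$ is separable and $b(E)=2\chi(E)-2$.
\item Frobenius is bijective on $\HH^2(\mathcal E,\OO)$.
\item Over the completion at $\infty$, the curve $E$ is of one of the following types:
\begin{enumerate}[(a)]
\item it has good supersingular reduction;
\item $p\equiv1\bmod3$, the reduction is bad, and it becomes good and ordinary over a totally ramified cubic extension;
\item $p$ is odd and $E$ is the twist of a Tate curve by a ramified quadratic extension.
\end{enumerate}
\end{enumerate}
We denote by $E^{[a]}/K$ the curve obtained by substituting $s=t^{q^a}-t$.
\end{defi}

The curves of Theorem \ref{known.GdW} come from the seed $y^2=x^3+sx^2+\gamma x$. It has $\chi=1$, so that (S2) is vacuous. We need seeds with large $\chi$.

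\begin{theo}\label{seeds}
For every prime $p$ and every sufficiently large prime $n$, there is a seed $E_n$ over $\F_p(s)$ whose $j$-invariant has a finite pole, with $\chi(E_n)=(n^2+2)/3$ if $p\geq5$, $\chi(E_n)=n+1$ if $p=3$, and $\chi(E_n)=n$ if $p=2$.
\end{theo}

A seed remains one after extending the constant field, and we set $E_{n,a}=E_n^{[a]}$. The next two subsections prove Theorem \ref{seeds}. It is enough to check (S3) at some $\F_p$-rational place, which a change of coordinate then moves to $\infty$. In all our examples $j$ has at least two poles.

\subsection{Construction for $p\ge5$}
Let $C$ be the elliptic curve $s^2-s=w^3$, with origin $O$ at infinity. The map $s:C\to\PP^1$ is the quotient by the automorphism $\rho:w\mapsto\zeta_3w$. The fixed points of $\rho$ form a subgroup of order $3$, lying over $s=0,1,\infty$. For a prime $n\nmid3p$, define $\phi_n\in\F_p(s)$ by $s\circ[n]=\phi_n(s)$, and put
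\[E_n:\qquad y^2+3xy+\phi_n(s)\,y=x^3.\]
This equation has $\Delta=27\phi_n^3(1-\phi_n)$ and $c_4=9(9-8\phi_n)$.

The isogeny $[n]$ is \'etale and permutes the fixed points of $\rho$. Hence over each of $0,1,\infty$ the map $\phi_n$ has one unramified point and $m=(n^2-1)/3$ points of ramification index $3$. The fibres of $E_n$ there are as follows, and all other fibres are smooth.
\begin{center}
\begin{tabular}{c|ccc}
& $\phi_n=0$&$\phi_n=1$&$\phi_n=\infty$\\\hline
unramified point&$\mathrm I_3$&$\mathrm I_1$&$\mathrm{IV}^*$\\
each ramified point&$\mathrm I_9$&$\mathrm I_3$&smooth
\end{tabular}
\end{center}
Indeed, at a pole of $\phi_n$ with uniformiser $\pi$, the minimal equation has $(a_1,a_3)=(3\pi,\pi^3\phi_n)$. This also shows that the divisor $D$ of \S\ref{ss.frob} is the reduced polar divisor of $\phi_n$. We get $\chi=m+1$ and $b=2m$. Since $j(E_n)$ has a simple pole, (S1) holds.

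If $p\equiv1\bmod3$, the $\mathrm{IV}^*$ fibre at $\infty$ is of type (b), because $j=0$ is ordinary. Suppose $p\equiv2\bmod3$ and $n\nmid p+1$. Then $s$ maps $C(\F_p)$ bijectively onto $\PP^1(\F_p)$, and $[n]$ permutes $C(\F_p)$. So $\phi_n(s_0)=9/8$ for some $s_0\in\F_p$. The fibre at $s_0$ is smooth with $j=0$, hence of type (a). This proves (S3).

For (S2) we work over $\overline\F_p$. The Hasse invariant $A(s)$ of $y^2+3xy+sy=x^3$ is a nonzero polynomial. Having weight $p-1$, it has degree at most $(p-1)/3$, hence a pole of order at most $p-1$ at $O$. Put $\MM=\OO_C(-O)$. Then $g\mapsto Ag^p$ defines an injective $\OO_C$-linear map $\iota:\MM\to\Fr_*\MM$. Twisting by $\LL\in\Pic^0(C)$ gives a $p$-linear map
\[\iota_\LL:\HH^1(C,\MM\otimes\LL)\longrightarrow\HH^1(C,\MM\otimes\LL^p).\]

\begin{lemm}\label{theta}
The map $\iota_\LL$ is injective for all $\LL\in\Pic^0(C)$, with at most $p-1$ exceptions.
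\end{lemm}

\begin{proof}
The bundle $\Fr_*\MM$ has rank $p$, and it has degree $-1$ by Riemann--Roch. Its pull-back $\Fr^*\Fr_*\MM$ has a canonical filtration with quotients $\MM\otimes\Omega_C^{\otimes i}\simeq\MM$, for $0\le i<p$ (see \cite{Sun}). Therefore every nonzero subsheaf of $\Fr_*\MM$ has negative degree, that is, degree at most $-1$.

The cokernel $\mathcal B$ of $\iota$ has rank $p-1$ and degree $0$. A subsheaf of $\mathcal B$ of degree $e$ has a preimage of degree $e-1$, so $e\le0$. Thus $\mathcal B$ is a semistable vector bundle of degree $0$. If $\iota_\LL$ is not injective, then $\HH^0(C,\mathcal B\otimes\LL)\neq0$. In that case $\LL^{-1}$ is one of the at most $p-1$ Jordan--H\"older factors of $\mathcal B$.
\end{proof}

Choose $n$ so that no exceptional $\LL$ has order $n$. The sheaf of $\rho$-invariants of $s_*[n]^*\MM$ is $\OO(-D)$. So $\HH^1(\PP^1,\OO(-D))$ is the space of $\rho$-invariants in
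\[\HH^1(C,[n]^*\MM)=\bigoplus_{\LL\in\Pic^0(C)[n]}\HH^1(C,\MM\otimes\LL).\]
The automorphism $\rho$ permutes the summands. Its invariants in the summand $\LL=\OO_C$ are $\HH^1(\PP^1,\OO(-1))=0$, so all invariants lie in the sum of the other summands. On that sum, $g\mapsto A(\phi_n)g^p$ acts as $\bigoplus\iota_\LL$. This is injective, by Lemma \ref{theta} and because $\LL\mapsto\LL^p$ permutes the summands. An injective $p$-linear endomorphism over a perfect field is bijective, and (S2) follows.

\subsection{Construction for $p=3$ and $p=2$}
For $p=3$ and $n\ne3$, take
\[E_n:\qquad y^2=x^3+s(1-s^n)^2x^2+s^2(1-s^n)^3x.\]
Here $\Delta=-s^{n+6}(1-s^n)^9$ and $j=-(1-s^n)^3/s^n$, which is separable. The bad fibres are $\mathrm I_n^*$ at $0$, $\mathrm{III}^*$ at the $n$-th roots of unity, and $\mathrm I_{2n}^*$ at $\infty$, each with conductor exponent $2$. So $\chi=n+1$, $b=2n$, and $\infty$ is of type (c). The Hasse invariant is $a_2=s(1+s^n+s^{2n})$. For $1\le i\le n$, exactly one of $3i-1$, $3i-1-n$, $3i-1-2n$ lies in $[1,n]$. Hence Frobenius permutes the basis $(s^{-i})$ by $i\mapsto3i-1\bmod n$, which proves (S2).

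For $p=2$ and $n$ odd, take
\[E_n:\qquad y^2+(1+s^n)xy+s^ny=x^3+s^nx^2.\]
Here $\Delta=s^{5n}(1+s^n+s^{2n})$ and $c_4=(1+s^n)^4$. There are fibres $\mathrm I_{5n}$ at $0$ and $\infty$, and $2n$ fibres $\mathrm I_1$. So $j$ is separable, $\chi=n$ and $b=2n-2$. The Hasse invariant is $a_1=1+s^n$. Thus the place $s=1$ is of type (a), and Frobenius permutes the basis $(s^{-i})_{1\le i<n}$ by $i\mapsto2i\bmod n$. Theorem \ref{seeds} is proved.\hfill$\Box$

\subsection{Invariants of the pull-backs}

\begin{prop}\label{invariants}
Let $E$ be a seed and $\chi=\chi(E)$. Then $j(E^{[a]})$ is separable. There is $\theta>0$, with $\theta\geq\frac12-\frac1{2\chi}$, such that
\[\deg\cond(E^{[a]})=\kappa q^a+O(1),\qquad\chi(E^{[a]})=\theta\kappa q^a+O(1),\]
where $\kappa=2\chi+2$ in type (a) and $\kappa=2\chi$ otherwise. Moreover $\log c(E^{[a]})=O_E(q^a/a)$.
\end{prop}

\begin{proof}
The map $t\mapsto t^{q^a}-t$ is \'etale over $\mathbb A^1$. So it preserves separability, and it multiplies the degrees of the finite parts of $\Delta_{\min}$ and $\cond$ by $q^a$. Over $\infty$ it is totally ramified of $p$-power degree, which preserves each of the three types. Recall that $\deg\cond(E)=2\chi+2$.

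In type (a), the place $\infty$ contributes nothing, and $\theta\kappa=\chi$. In types (b) and (c) its conductor exponent is $2$. In type (b), $\delta_\infty\in\{4,8\}$ both before and after pull-back, so $\theta\kappa\geq\chi-2/3$. In type (c), the fibre $\mathrm I_\nu^*$ becomes $\mathrm I^*_{\nu q^a}$, so $\theta\kappa=\chi-1/2$.

Finally, the $c_v(E^{[a]})$ are bounded independently of $a$, and an effective divisor of degree $O(q^a)$ involves $O(q^a/a)$ places.
\end{proof}

\section{The $p$-primary part of $\sha$ and non-vanishing}\label{sec.p}

\begin{theo}\label{ppart}
Let $E$ be a seed and $a\geq1$. Then $E^{[a]}(K)$ and $\sha(E^{[a]})$ are finite of order prime to $p$, and $L(E^{[a]},q^{-1})\neq0$.
\end{theo}

We treat the seed itself first, and then climb the Artin--Schreier tower in steps of degree $p$.

\subsection{The bottom of the tower}

\begin{lemm}\label{bottom}
Let $E$ be a seed and $k/\F_q$ a finite extension. Then $E(k(s))$ and $\sha(E/k(s))$ are finite of order prime to $p$. All geometric component groups of the N\'eron model of $E$ have order prime to $p$.
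\end{lemm}

\begin{proof}
For the first claim we may take $k=\F_q$. Counting points fibre by fibre gives $Z(\mathcal E,T)^{-1}\equiv(1-T)L(E,T)\bmod p$. Katz's congruence \cite{KatzSGA} states that
\[Z(\mathcal E,T)\equiv\prod_i\det\big(1-T\Fr_q\mid\HH^i(\mathcal E,\OO)\big)^{(-1)^{i+1}}\pmod p.\]
By (S2), the reduction of $L(E,T)$ modulo $p$ therefore has degree $\chi-1$.

Fix a $p$-adic valuation on $\overline\Q$ for which $q$ has valuation $1$. Then $\chi-1$ inverse roots have valuation $0$. By (S1) and the symmetry $\alpha\mapsto q^2/\alpha$, all the others have valuation $2$. Hence $q^{\chi-1}L(E,q^{-1})$ is a $p$-adic unit. By Theorem \ref{BSD}, both groups are finite. As there is no point of order $p$, formula \eqref{eq.BSD} gives $p\nmid|\sha(E)|\,c(E)$. Applying this over a large $k$ gives the claim on component groups.
\end{proof}

\subsection{Local norms}
Let $F$ be a local field of characteristic $p$ with residue field $k$. Let $F_1=F(z)$, where $z^p-z\in F$ has a pole of order $h$ prime to $p$, and put $G=\Gal(F_1/F)$. Denote the maximal ideals by $\gm$ and $\gM$. By \cite[Ch.~V, \S3]{Serre},
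\begin{equation}\label{trace}
\Tr(\gM^i)=\gm^{\lfloor(i+(h+1)(p-1))/p\rfloor}.
\end{equation}
The next lemma follows Hazewinkel's method \cite{Haz}; see \cite{Brau,EN} for related statements over $p$-adic fields.

\begin{lemm}\label{formal}
Let $E/F$ have good reduction, and let $\widehat\CC$ be the cokernel of the norm $\Nm_E:\widehat E(\gM)\to\widehat E(\gm)$ on its formal group.
\begin{enumerate}[(i)]
\item If the reduction is supersingular and $h=1$, then $\widehat\CC=0$.
\item If the reduction is ordinary, inclusion induces a surjection $\widehat E(\gm^h)/\widehat E(\gm^{h+1})\to\widehat\CC$.
\end{enumerate}
\end{lemm}

\begin{proof}
The formal sum of $X_1,\dots,X_p$ is invariant under cyclic permutations. Grouping its monomials into orbits gives, for $x\in\gM^i$,
\[\Nm_E(x)\equiv\Tr(x)+A\Nm_{F_1/F}(x)\pmod{\Tr(\gM^{2i})+\gm^{2i}},\]
where $A$ is the coefficient of $X_1\cdots X_p$. Setting all variables equal shows that $[p](X)=AX^p+\cdots$. So $A$ is a unit exactly when the reduction is ordinary.

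Call $j\geq1$ \emph{covered} if every element of $\gm^j$ is congruent modulo $\gm^{j+1}$ to a value of $\Nm_E$. For $j\geq h$, take $i=h+p(j-h)\geq j$. By \eqref{trace}, $\Tr(\gM^i)=\gm^j$ and $\Tr(\gM^{i+1})=\gm^{j+1}$. If $j>h$, or if $A\in\gm$, we get $\Nm_E(x)\equiv\Tr(x)\bmod\gm^{j+1}$, and $j$ is covered.

For $j<h$, take $i=j$. Now $\Tr(\gM^j)\subset\gm^{j+1}$, so $\Nm_E(x)\equiv A\Nm_{F_1/F}(x)\bmod\gm^{j+1}$. If $A$ is a unit, then $j$ is covered because $k$ is perfect.

Thus every $j$ is covered in case (i), and every $j\ne h$ in case (ii). Both claims follow by successive approximation.
\end{proof}

\begin{lemm}\label{local}
If $h=1$ and $E/F$ is of type (a), (b) or (c), then $\HH^1(G,E(F_1))=0$.
\end{lemm}

\begin{proof}
By local duality \cite[Thm.~III.7.8]{ADT}, $\HH^1(F,E)$ is dual to $E(F)$, and restriction is dual to the norm. So we must show that $\CC=E(F)/\Nm_E E(F_1)$ vanishes. This group is killed by $p$. When $E$ has good reduction $\widetilde E$, there is an exact sequence
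\begin{equation}\label{snake}
\widehat\CC\longrightarrow\CC\longrightarrow\widetilde E(k)/p\widetilde E(k)\longrightarrow0.
\end{equation}
In type (a) both outer groups vanish.

In types (b) and (c), let $F'/F$ be the ramified extension in the definition. It is cyclic, with group $\Gamma$ of order $3$ or $2$. Let $\CC'$ be the analogue of $\CC$ for $F_1F'/F'$. Since $p\nmid|\Gamma|$, the group $\CC$ injects into $(\CC')^\Gamma$, and taking $\Gamma$-invariants is exact on groups killed by $p$.

In type (b), the extension $F_1F'/F'$ has $h=3$. A generator $\gamma$ of $\Gamma$ acts on the reduction $\widetilde E$ of $E/F'$ by an automorphism of order $3$, since $E/F$ has bad reduction. As $1+\gamma+\gamma^2=0$ on $\widetilde E$, the group $\widetilde E(k)/p\widetilde E(k)$ has no nonzero invariants. Neither has
\[\widehat E(\gm_{F'}^3)/\widehat E(\gm_{F'}^4)=\operatorname{Lie}(\widetilde E)\otimes\gm_{F'}^3/\gm_{F'}^4,\]
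because $\gamma$ acts by a primitive cube root of unity on the first factor and trivially on the second. Lemma \ref{formal}(ii) and \eqref{snake} give $(\CC')^\Gamma=0$.

In type (c), Tate's uniformisation makes $\CC'$ a quotient of $F'^\times/\Nm(F_1F')^\times$, which is isomorphic to $G$ by class field theory. The natural action of $\Gamma$ on this group is trivial, since $F_1F'/F$ is abelian. Because of the twist, $\Gamma$ acts on $\CC'$ by $-1$. As $p$ is odd, $(\CC')^\Gamma=0$.
\end{proof}

\subsection{Proof of Theorem \ref{ppart}}
Call a finite separable extension $K_0$ of $\F_q(s)$ \emph{good} if $E(K_0)$ is finite of order prime to $p$ and $\sha(E/K_0)[p]=0$.

\begin{lemm}\label{control}
Let $K_1/K_0$ be cyclic of degree $p$ with group $G$. Suppose that $\HH^1(G_w,E(K_{1,w}))=0$ for every place $w$ of $K_1$, where $G_w$ is the decomposition group. If $K_0$ is good, so is $K_1$.
\end{lemm}

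\begin{proof}
Consider the exact sequence
\[0\to\HH^1(G,E(K_1))\to\HH^1(K_0,E)\to\HH^1(K_1,E)^G\to\HH^2(G,E(K_1)).\]
By the local hypothesis, the first group maps into $\sha(E/K_0)[p]$, so it is zero. The finitely generated $\Z_p[G]$-module $M=E(K_1)\otimes\Z_p$ has $M^G=0$. The norm therefore vanishes on $M$, and $M_G\simeq\HH^1(G,M)=0$. By Nakayama's lemma $M=0$. Hence $E(K_1)$ is finite of order prime to $p$, and the restriction map in the sequence is an isomorphism.

If $\sha(E/K_1)[p]$ were nonzero, it would contain a nonzero $G$-invariant class. This class would come from $\HH^1(K_0,E)[p]$, and by the local hypothesis from $\sha(E/K_0)[p]=0$, a contradiction.
\end{proof}

Let $k=\F_{q^a}$. The field $k(s)$ is good by Lemma \ref{bottom}. The extension $k(t)/k(s)$ is Galois with group $(k,+)$. A flag of $\F_p$-subspaces of $k$ splits it into cyclic steps $k(u)/k(u^p-c^{p-1}u)$ with $c\in k^\times$.

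Each step is unramified at finite places. The unramified cohomology of $E$ equals that of its component group \cite[Prop.~I.3.8]{ADT}, which has no $p$-torsion by Lemma \ref{bottom}. At $\infty$, each step has $h=1$ and preserves the type of $E$, so Lemma \ref{local} applies. By Lemma \ref{control} and induction, $k(t)$ is good.

The kernel of $\HH^1(K,E)\to\HH^1(k(t),E)$ is $\HH^1(\Gal(k/\F_q),E(k(t)))$, which has order prime to $p$. So $K$ is good too. Theorem \ref{BSD}, with $\ell=p$, completes the proof.\hfill$\Box$

\section{Estimates of the central value $L(E^{[a]},q^{-1})$}\label{sec.central}

\begin{theo}\label{central}
For a fixed seed $E$, one has $\log L(E^{[a]},q^{-1})=o(q^a)$ as $a\to\infty$.
\end{theo}

Constants in this section may depend on $E$.

\subsection{Factorisation of the $L$-function}
Fix $\ell\ne p$, an isomorphism $\overline\Q_\ell\simeq\mathbb C$, and a nontrivial additive character $\psi$ of $\F_q$. Let $\mathcal H$ be the middle extension to $\mathbb A^1$ of the rank two sheaf attached to $E$. It is geometrically irreducible since $E$ is non-isotrivial, and tame at $\infty$ by (S3). Its Fourier transform is therefore lisse on $\mathbb G_m$, geometrically irreducible, and pure of weight $2$ there (\cite[Ch.~8]{GKM}, \cite{Del}). Let $\GG$ be this sheaf on $\mathbb G_m$, Tate-twisted to weight $0$, and let $e$ be its rank. Its trace at $\beta\in\F_{q^k}^\times$ is
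\[-q^{-k}\sum_{\tau\in\F_{q^k}}a_{\tau,k}(E)\,\psi\big(\Tr_{\F_{q^k}/\F_q}(\beta\tau)\big).\]
For a closed point $v$ of $\mathbb G_m$, let $\Theta_v$ be the Frobenius of $\GG$ at $v$. The polynomial $\det(1-q^{\deg v}T\Theta_v)$ is the $L$-function of $E$ over $\F_v(s)$ twisted by an additive character. It has coefficients in $\Z[\zeta_p]$, and its Galois conjugates are obtained by changing $\psi$.

The number of $t\in\F_{q^k}$ with $t^{q^a}-t=\tau$ is $\sum_{\beta\in\F_{q^k}\cap\F_{q^a}}\psi(\Tr(\beta\tau))$. Also, $E$ and $E^{[a]}$ have the same Euler factor at $\infty$. So \eqref{logL} gives
\begin{equation}\label{factor}
L(E^{[a]},q^{-1})=L(E,q^{-1})\prod_{\deg v\,\mid\,a}W(\Theta_v),\qquad W(g):=\det(1-g).
\end{equation}
By Theorem \ref{ppart}, $W(\Theta_v)\ne0$ for every $v$. Thus $q^{e\deg v}W(\Theta_v)$ is a nonzero element of $\Z[\zeta_p]$ whose conjugates have modulus at most $(2q^{\deg v})^e$. Its norm is at least $1$ in absolute value, so
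\begin{equation}\label{liouville}
-C_0\deg v\le\log|W(\Theta_v)|\le e\log2
\end{equation}
for a constant $C_0$.

\subsection{Small factors are rare}

\begin{lemm}\label{rare}
For each $\eta>0$ there is $\delta\in(0,1)$ such that, for large $a$, at most $\eta q^a/a$ points $v$ of degree $a$ satisfy $|W(\Theta_v)|\le\delta$.
\end{lemm}

\begin{proof}
Let $G_0\subset G$ be the geometric and arithmetic monodromy groups of $\GG$. We first check that the index is finite. The number $u=\det\Theta_v$ lies in $\Z[\zeta_p,1/p]$ and satisfies $u\bar u=1$. Since $\Q(\zeta_p)$ has only one prime above $p$, $u$ is integral, hence a root of unity. By Chebotarev's theorem, $\det\GG$ has finite order. By \cite[1.3.12]{Del}, some positive power of Frobenius, multiplied by an element of $G_0$, centralises $G_0$. This product is a scalar by irreducibility, and of finite order because its determinant is. So $[G:G_0]<\infty$.

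Let $U$ be a maximal compact subgroup of $G(\mathbb C)$, with Haar probability measure $\mu$. Deligne's theorem \cite[3.5.3]{Del} says that, as $a\to\infty$ in a class modulo $[G:G_0]$, the semisimplified Frobenius classes of the points of $\mathbb G_m(\F_{q^a})$ equidistribute in the corresponding coset of $U\cap G_0$. Therefore
\[\limsup_{a\to\infty}\frac{a}{q^a}\,\#\{v:\deg v=a,\ |W(\Theta_v)|\le\delta\}\le[G:G_0]\cdot\mu\{|W|\le\delta\}.\]
By Chebotarev's theorem, each connected component of $G$ contains a conjugate of some $\Theta_v$, at which $W\neq0$. As $U$ is Zariski dense in $G$, the real analytic function $W$ is not identically zero on any component of $U$. Hence $\mu\{W=0\}=0$, and the right-hand side tends to $0$ with $\delta$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{central}]
Take logarithms of absolute values in \eqref{factor}. By \eqref{liouville}, the sum is at most $O(q^a/a)$, and the points of degree less than $a$ contribute $O(q^{a/2})$. With $\eta,\delta$ as in Lemma \ref{rare}, the points of degree $a$ contribute at least $-C_0\eta q^a+(q^a/a)\log\delta$. Let $a\to\infty$ and then $\eta\to0$.
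\end{proof}

\section{An upper bound for $|\sha|$ in all ranks}\label{sec.upper}

\begin{theo}\label{upper}
Let $q$ be any prime power. If $E/K$ has separable $j$-invariant and finite $\sha(E)$, then, with $N=N(E)$,
\[\log|\sha(E)|\le\frac12\log N+\frac{\log2}2\cdot\frac{\log N}{\log\log N}+O_q\left(\frac{\log N}{(\log\log N)^2}\right).\]
\end{theo}

We may assume that $b$ is large. Put $m=\lfloor2\log_qb\rfloor$, so that $q^{m/2}\le b$. Expressions of the form $r\log(\cdot/r)$ are read as $0$ when $r=0$.

\subsection{The special value}
We use a one-sided approximation of the type considered in \cite{CV}. It has a short direct proof.

\begin{lemm}\label{majorant}
For $0\le\varrho\le1$ there are numbers $0\le\gamma_k\le2(m-k)/(km)$ such that, for all real $\vartheta$,
\[\log|1-\varrho e^{i\vartheta}|\le\frac{\log(1+\varrho^m)}m-\sum_{k=1}^{m-1}\gamma_k\cos k\vartheta.\]
\end{lemm}

\begin{proof}
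Put $z=ue^{i\vartheta}$ and $P_u=(1-u^2)/|1-z|^2$. The left-hand side is $\int_0^\varrho(1-P_u)\,du/(2u)$. Since $|1-z^m|\le1+u^m$,
\[P_u\geq\frac{1-u^2}{(1+u^m)^2}\Big|\sum_{k=0}^{m-1}z^k\Big|^2=\frac{1-u^m}{1+u^m}+2\sum_{k=1}^{m-1}\frac{u^k-u^{2m-k}}{(1+u^m)^2}\cos k\vartheta.\]
Integrating gives the claim, with $\gamma_k=\int_0^\varrho\frac{u^{k-1}-u^{2m-k-1}}{(1+u^m)^2}\,du\le\frac1k-\frac1{2m-k}$.
\end{proof}

\begin{prop}\label{special}
One has $rm\le b+O(b/m)$ and
\[\log L^*(E)\le\frac{b\log2}m+\frac r2\log\frac{e\,bm}{8r}+O\Big(\frac b{m^2}\Big).\]
\end{prop}

\begin{proof}
By \eqref{logL} and Hasse's bound, the sums $s_k=\sum_je^{ik\vartheta_j}$ satisfy $|s_k|\le3q^{k/2}$. The first claim is Brumer's bound \cite{Bru}:
\[rm\le\sum_j\frac1m\Big|\sum_{k=0}^{m-1}e^{ik\vartheta_j}\Big|^2\le b+2\sum_{k=1}^{m-1}\Big(1-\frac km\Big)|s_k|=b+O(b/m).\]

Consider the entire function $\Lambda(z)=\prod_j(e^{z/2}-e^{i\vartheta_j-z/2})$, and write $y=\operatorname{Re}z$. For $y\ge0$, apply Lemma \ref{majorant} with $\varrho=e^{-y}$ to each factor. Since $\sum_k\gamma_k|s_k|=O(b/m^2)$, we get
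\[\log|\Lambda(z)|\le\frac bm\log\Big(2\cosh\frac{my}2\Big)+O\Big(\frac b{m^2}\Big)\le\frac{b\log2}m+\frac{bmy^2}8+O\Big(\frac b{m^2}\Big).\]
This holds for $y<0$ too, as $|\Lambda(-\bar z)|=|\Lambda(z)|$. If $r=0$, take $z=0$. Otherwise, the subharmonic function $\log|\Lambda(z)/z^r|$ has value $\log L^*(E)$ at $0$. Averaging it over $|z|=R$ gives
\[\log L^*(E)\le\frac{b\log2}m+\frac{bmR^2}{16}-r\log R+O\Big(\frac b{m^2}\Big).\]
Now choose $R^2=8r/(bm)$.
\end{proof}

\subsection{The regulator}
Lower bounds for regulators in terms of the height and the rank are known \cite{AHP}, but we need a good numerical constant. We obtain one by making use of the factor $c(E)$. The proof combines the averaging of local heights of Hindry and Silverman \cite{HS} with Blichfeldt's packing argument \cite{Bli}.

\begin{prop}\label{regulator}
If $E(K)$ has rank $r$, then, with an absolute implied constant,
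\[\log\frac{c(E)\Reg(E)}{|E(K)\tors|^2}\geq r\log\frac{15\chi}{2r}-2\log\chi-O(1).\]
\end{prop}

\begin{proof}
For $P\neq0$ one has $\|P\|^2=\sum_vh_v(P)\deg v$, where $h_v$ is twice N\'eron's local height. We use the following facts \cite[Ch.~VI, \S4]{ATAEC}. If $P\in E_0(K_v)$, then $h_v(P)\ge\delta_v/6$. If $j(E)$ is integral at $v$, then $h_v\geq0$. If $j(E)$ has a pole of order $\nu_v$, then $\nu_v\le\delta_v$ and
\[h_v(P)\geq\nu_v\mathbf B(\xi_v(P)),\qquad\mathbf B(x)=\sum_{k\geq1}\frac{\cos2\pi kx}{\pi^2k^2},\]
for a homomorphism $\xi_v:E(K_v)\to\R/\Z$. The function $\mathbf B$ is positive definite, and $\mathbf B(0)=1/6$. So for distinct points $P_1,\dots,P_k$ and every $v$,
\begin{equation}\label{average}
\sum_{i\ne j}h_v(P_i-P_j)\geq-k\delta_v/6.
\end{equation}

Order the bad places by increasing value of $(\log c_v)/(\delta_v\deg v)$. Let $\Sigma$ be the shortest initial segment with $\sigma:=\frac16\sum_{v\in\Sigma}\delta_v\deg v\geq\chi$. Without its last place, $\Sigma$ carries less than half of $\sum_v\delta_v\deg v$, hence at most half of $\sum_v\log c_v$. So the subgroup
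\[\Gamma=\{P\in E(K):P\in E_0(K_v)\text{ for all }v\in\Sigma\}\]
has index $I\le12\chi\,c(E)^{1/2}$.

Suppose that distinct points $P_1,\dots,P_k\in\Gamma$ map into a ball of $E(K)\otimes\R$ of squared radius $9\chi/20$. Using \eqref{average} for $v\notin\Sigma$, we find
\[2k^2\cdot\frac{9\chi}{20}\geq\sum_{i\ne j}\|P_i-P_j\|^2\geq k(k-1)\sigma-k(2\chi-\sigma)\geq k^2\chi-2k\chi.\]
Hence $k\le20$. Let $V$ be the volume of such a ball. Averaging over its centre gives $V\,|E(K)\tors|/(I\Reg(E)^{1/2})\le20$. By Stirling's formula, $\log V^2=r\log(0.9\pi e\chi/r)+O(\log(r+1))$. The proposition follows, because $0.9\pi e>15/2$.
\end{proof}

\subsection{Proof of Theorem \ref{upper}}
Insert Propositions \ref{special} and \ref{regulator} into \eqref{eq.BSD}, and use $\chi\geq b/12$:
\[\log|\sha(E)|\le(\chi-1)\log q+2\log\chi+\frac{b\log2}m+\frac r2\log\Big(\frac{8e}{25}\cdot\frac{rm}b\Big)+O\Big(\frac b{m^2}\Big).\]
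Since $8e<25$ and $rm/b\le1+O(1/m)$, the term involving $r$ is at most $0$ for large $b$. It remains to apply \eqref{szpiro} and to substitute $\log N=(b+4)\log q$ and $m=2\log\log N/\log q+O_q(1)$.\hfill$\Box$

\section{Curves attaining the upper bound}\label{sec.lower}

In this section $q$ is odd.

\subsection{The curves $E'_d$ and their $L$-functions}

\begin{theo}\label{exact}
Let $n\geq2$ be even, and let $d$ divide $q^n-1$ with odd quotient. Let $\omega$ be the number of irreducible factors of $t^d+1$ over $\F_q$. The curve
\[E'_d:\qquad y^2=x^3+t(4t^d+2)x^2+t^2x\]
has separable $j$-invariant, and
\[N(E'_d)=q^{d+4},\qquad L(E'_d,T)=\prod_{v\,\mid\,t^d+1}\big(1+(qT)^{\deg v}\big),\qquad|\sha(E'_d)|=q^{d/2}\,2^{\omega-2}.\]
Moreover $\omega\geq d/(2n)$.
\end{theo}

\begin{proof}
Put $Q=q^n\equiv1\bmod4$, and note that $d$ is even and prime to $p$. The discriminant is $2^8t^{d+6}(t^d+1)$. The bad fibres are $\mathrm I_d^*$ at $0$, $\mathrm I_1$ at the roots of $t^d+1$, and $\mathrm I_{4d}^*$ at $\infty$. So $j$ is separable, $\deg\cond=d+4$ and $\chi=d/2+1$.

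At $0$ and at $\infty$, the prime-to-$p$ torsion over the completion injects into the geometric component group $(\Z/2\Z)^2$. The quadratic factor of the cubic has discriminant $16t^{d+2}(t^d+1)$, which is a square in both completions but not in $K$. Hence $|E'_d(K)\tors|=2$ and $c(E'_d)=16$.

Fix $k\geq1$, and let $\lambda$ be the quadratic character of $\F=\F_{q^k}$. For $\tau\in\F^\times$, replacing $x$ by $\tau x$ gives $a_{\tau,k}=-\lambda(\tau)\sum_{x\ne0}\lambda(x+2+x^{-1}+4\tau^d)$. The equation $x+2+x^{-1}=4w$ has $1+\lambda(w(w-1))$ solutions, so
\[a_{\tau,k}=-\lambda(\tau)\sum_{w\in\F}\lambda\big(w(w-1)(w+\tau^d)\big).\]
For $u\in\F^\times$, orthogonality gives $\sum_{\tau^d=u}\lambda(\tau)=\sum_{\eta^d=\lambda}\eta(u)$, where $\eta$ runs over characters of $\F^\times$. With $J(\eta,\lambda)=\sum_u\eta(u)\lambda(1-u)$, we deduce
\[\sum_{\tau\in\F^\times}a_{\tau,k}=-\sum_{\eta^d=\lambda}\ \sum_{w,u\in\F^\times}\eta(u)\lambda\big(w(w-1)(w+u)\big)=-\sum_{\eta^d=\lambda}\eta(-1)\lambda(-1)J(\eta,\lambda)^2.\]
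If $\eta^d=\lambda$, then $\eta\ne1,\lambda$, and $\eta^Q=\eta\lambda$ because $(Q-1)/d$ is odd. Gauss sums $g(\eta)$, formed with an additive character lifted from $\F_p$, are invariant under $\eta\mapsto\eta^p$. So $J(\eta,\lambda)=g(\eta)g(\lambda)/g(\eta\lambda)=g(\lambda)$, and $\lambda(-1)J(\eta,\lambda)^2=q^k$. Therefore
\begin{equation}\label{traces}
\sum_{\tau\in\F^\times}a_{\tau,k}=-q^k\sum_{\tau\in\F,\ \tau^d=-1}\lambda(\tau).
\end{equation}

A root $\tau$ of $t^d+1$ satisfies $\tau^{Q-1}=-1$. Hence $\tau\in\F_{Q^2}$, which gives $\omega\geq d/(2n)$. Also $\tau^{(Q^2-1)/2}=(-1)^{(Q+1)/2}=-1$, so $\tau$ is not a square in $\F_q(\tau)$. If $\tau$ lies on the place $v$, then $\lambda(\tau)=(-1)^{k/\deg v}$ in \eqref{traces}. The additive places contribute nothing to \eqref{logL}, and the formula for $L(E'_d,T)$ follows. In particular $L(E'_d,q^{-1})=2^\omega$, and Theorem \ref{BSD} gives $|\sha(E'_d)|$.
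\end{proof}

\subsection{Density of the admissible values of $d$}
The values $d=q^n-1$ already show that Theorem \ref{upper} is sharp up to its error term. To treat every $X$, we need many more.

\begin{lemm}\label{dense}
Let $0<\epsilon<1$. For every sufficiently large real $x$, there are an even integer $n\in(x,x+x^\epsilon]$ and an odd divisor $k$ of $q^n-1$ such that $|\log k-(n-x)\log q|\le x^{-2}$.
\end{lemm}

\begin{proof}
We take $k=k_1k_2$, where $k_2$ gives a rough approximation and $k_1$ corrects it.

\emph{The correcting factor.} Put $y=\log x$, $g=\lfloor y^{2/3}\rfloor$, $\nu=\lfloor y^{3/4}\rfloor$ and $\mathcal J=\{1+2ig:0\le i\le g\}$. Let $R$ be the product of the first $\nu$ primes exceeding $1+2g^2$. The odd integer $M_0=R\prod_{j\in\mathcal J}j^2$ satisfies $\log M_0=O(y^{3/4}\log y)$, so $M_0=x^{o(1)}$.

For $j\in\mathcal J$, the \emph{indices of level $j$} are the $2^\nu-1$ integers $m=j\rad(j)\,u$ with $u\mid R$, $u>1$. They divide $M_0$ and satisfy $m/\rad(m)=j$. For such $m$, the cyclotomic values $\Phi_m(q)$ and $\Phi_{2m}(q)$ are odd, and
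\[\log\frac{\Phi_{2m}(q)}{\Phi_m(q)}=\sum_{e\mid m}\mu(m/e)\log\frac{1+q^{-e}}{1-q^{-e}}.\]
Only odd multiples $e$ of $j$ contribute, and $e=j$ has coefficient $\pm1$. Since $2z\le\log\frac{1+z}{1-z}\le2.1z$ on $[0,1/3]$, the absolute value $\beta_m$ of this sum lies in $[q^{-j},3q^{-j}]$.

Choosing one of $\Phi_m(q),\Phi_{2m}(q)$ for each index and multiplying, we get an odd divisor $k_1$ of $q^{2M_0}-1$. If $k_0$ is the smallest such product, then $\log(k_1/k_0)$ can be any subsum of the $\beta_m$. Given a target in $[0,y^2]$, go through the levels in increasing order, adding the $\beta_m$ of each level as long as the target is not exceeded. For large $x$ we have $2^\nu-1>\max(qy^2,3q^{2g})$. By induction no level is exhausted, and the remainder after level $j$ is less than $3q^{-j}$. As $3q^{-2g^2}\le x^{-2}$, we conclude:
\begin{equation}\label{fine}
\text{every number in }[0,y^2]\text{ is within }x^{-2}\text{ of some }\log(k_1/k_0).
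\end{equation}

\emph{The choice of $n$.} Let $P$ be a power of $2$ in $[x^{\epsilon/2},2x^{\epsilon/2})$, and let $n_*$ be a multiple of $P$ nearest to $x$. Choose an odd prime $\ell=O(y)$ not dividing $n_*$, and put $M=\ell M_0=x^{o(1)}$. Let $n$ be the least multiple of $PM$ exceeding $x$. Both $n$ and $n-PM$ are multiples of $P$ different from $n_*$, so
\begin{equation}\label{gap}
P/2\le n-x\le PM-P/2\le x^\epsilon.
\end{equation}

\emph{The rough factor.} We have $q^{PM}-1=(q^{2M}-1)\prod_e2u_ev_e$, where $e$ runs over the powers of $2$ with $2\le e\le P/2$, and
\[u_e=\frac{q^e+1}2,\qquad v_e=\frac{q^{eM}+1}{q^e+1}\]
are odd. For any even $A,B\in[0,P-2]$, binary expansion gives a product $k_2$ of some of the $u_e$ and $v_e$ with $\log k_2=(A(M-1)+B)\log q+O(y)$. As $2M\le P$, the numbers $A(M-1)+B$ exhaust the even integers in $[0,(P-2)M]$.

Since $\log k_0\le2M_0\log q$ and $M+y^2=o(P)$, \eqref{gap} shows that $n-x-(\log k_0+y^2/2)/\log q$ lies in that interval. So we can choose $k_2$ with
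\[(n-x)\log q-\log(k_0k_2)=y^2/2+O_q(y)\in[0,y^2].\]
Now choose $k_1$ by \eqref{fine}. The odd integer $k=k_1k_2$ divides $q^{PM}-1$, hence $q^n-1$.
\end{proof}

\section{Proofs of Theorems \ref{A} and \ref{B}}\label{sec.proofs}

\subsection{Proof of Theorem \ref{A}}
Take the seeds $E_n$ of Theorem \ref{seeds}, and let $\theta_n,\kappa_n$ be the constants of Proposition \ref{invariants}. Since $\chi(E_n)\geq n$, we have $\theta_n\geq\frac12-\frac1{2n}$.

The set of poles of the $j$-invariant is the locus of potentially multiplicative reduction, so it is invariant under $\overline K$-isogeny. The number of geometric poles of $j(E_{n,a})$ in $\mathbb A^1$ is $q^a$ times a positive integer independent of $a$. With Proposition \ref{invariants}, this proves (1). Assertions (2) and (4) are Theorem \ref{ppart}. In \eqref{eq.BSD} for $E_{n,a}$, the regulator is $1$ and the torsion is bounded. The logarithms of the Tamagawa number and of the central value are $o(q^a)$, by Proposition \ref{invariants} and Theorem \ref{central}. This proves (3).

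If $a_n$ grows fast enough with $n$, the curves $E_{n,a_n}$ have $j$-invariants with distinct numbers of poles, and they satisfy $|\sha|=H^{1+o(1)}=N^{1/2+o(1)}$.

Finally, fix $\epsilon>0$. By the prime number theorem, $\kappa_{n'}/\kappa_n\to1$ for consecutive primes $n<n'$. So there are primes $n_1<\dots<n_k$ with $\theta_{n_i}>1/2-\epsilon$, $\kappa_{n_{i+1}}\le(1+\epsilon)\kappa_{n_i}$ and $\kappa_{n_k}\geq q\kappa_{n_1}$. For every large $X$, some $E_{n_i,a}$ then has conductor in $[X^{1-2\epsilon},X]$. Only finitely many seeds are involved, so (3) gives $S'_q(X)\geq X^{(1-2\epsilon)(1/2-\epsilon)}$ for large $X$. The matching upper bound is Theorem \ref{upper}.\hfill$\Box$

\subsection{Proof of Theorem \ref{B}}
The upper bound follows from Theorem \ref{upper}. For the lower bound, assume $\epsilon<1$ and put $Y=\log_qX$. Apply Lemma \ref{dense} with $x=\log_qY-(\log Y)^{\epsilon-2}$, and set $d=(q^n-1)/k=q^x(1+O(x^{-2}))$. For large $X$,
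\[Y-O\big(Y(\log Y)^{\epsilon-2}\big)\le d\le Y-4,\qquad n=\log_qY+O\big((\log Y)^\epsilon\big).\]
By Theorem \ref{exact}, $N(E'_d)\le X$ and
\[\log|\sha(E'_d)|\geq\frac d2\log q+\Big(\frac d{2n}-2\Big)\log2=\frac Y2\log q+\frac{\log2}2\cdot\frac{Y\log q}{\log Y}+O\Big(\frac Y{(\log Y)^{2-\epsilon}}\Big).\]
Since $Y\log q=\log X$ and $\log Y=\log\log X+O_q(1)$, the theorem follows.\hfill$\Box$

\end{document}
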